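\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\ba}{{\boldsymbol\alpha}}

\title{The Subnormalizer Conjecture for Finite Linear Groups}
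\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ell$ be a prime not dividing $q$. We determine the subnormalizer of every $\ell$-element of $\GL_n(q)$, and we show that its irreducible characters take the same nonzero values at that element, up to sign, as those of $\GL_n(q)$. This proves the strong form of the subnormalizer conjecture of Moret\'o and Rizo for $\GL_n(q)$ at all primes, and for $\SL_n(q)$ and $\PSL_n(q)$ at all non-defining primes. No assumption is made on the Sylow subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, let $\ell$ be a prime and let $x\in G$ be an $\ell$-element. No irreducible character of degree prime to $\ell$ vanishes at $x$, and by the McKay conjecture, now a theorem \cite{CS}, these characters can be counted in a Sylow normalizer. Moret\'o and Rizo have proposed that \emph{all} the nonzero character values at $x$ are governed by a single subgroup, the subnormalizer of $x$. This is their approach to Alperin's main problem of block theory, which asks for local rules for character values (see \cite{Mor}). In this article we prove their conjecture for the finite linear groups.

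We first fix some terminology. The \emph{subnormalizer} $\Sub_G(x)$ is the subgroup generated by all $g\in G$ such that $\langle x\rangle$ is subnormal in $\langle x,g\rangle$. The element $x$ is \emph{picky} if it lies in only one Sylow $\ell$-subgroup, and then $\Sub_G(x)$ is the normalizer of that subgroup. For $X\subseteq G$ we let $\Irr^X(G)$ be the set of irreducible characters that do not vanish identically on $X$, and we put $\Irr^x(G)=\Irr^{\{x\}}(G)$. The \emph{subnormalizer conjecture} \cite[Conjecture~B]{Mor} asks for a bijection
\[
f\colon \Irr^x(G)\longrightarrow\Irr^x(\Sub_G(x))
\]
with $f(\chi)(1)_\ell=\chi(1)_\ell$ and $\mathbb Q(f(\chi)(x))=\mathbb Q(\chi(x))$. We say that the \emph{strong form} holds if one can also achieve $f(\chi)(x)=\pm\chi(x)$.

The strong form is known for symmetric groups when $x$ is picky or $\ell=2$ \cite{MM}, and for $\ell$-solvable groups with $\ell$ odd under additional hypotheses on $x$ \cite{MNR,Sou}. For groups of Lie type, Malle has studied unipotent elements \cite{Mal1} and the case of abelian Sylow $\ell$-subgroups \cite{Mal2}. Malle and Schaeffer Fry have proved the conjecture for picky elements in non-defining characteristic \cite{MSF}. This leaves a question which, to our knowledge, was open already in type $A$: \emph{does the conjecture hold for all semisimple $\ell$-elements when the Sylow $\ell$-subgroups are not abelian?} Our first result answers it for the linear groups.

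\begin{thmA}\label{A}
Let $\SL_n(q)\le G_1\le\GL_n(q)$, let $Z_1\le G_1$ be a group of scalar matrices, and let $\ell$ be a prime not dividing $q$. Then the strong form of the subnormalizer conjecture holds for every $\ell$-element of $G_1/Z_1$. In particular it holds for $\SL_n(q)$ and $\PSL_n(q)$.
\end{thmA}

Moret\'o also considers versions of the conjecture for $\ell$-sections \cite[Section~4]{Mor}. For the general linear groups we obtain such a version at every prime.

\begin{thmA}\label{B}
Let $G=\GL_n(q)$, let $\ell$ be any prime and let $x\in G$ be an $\ell$-element. Put $H=\Sub_G(x)$ and $Y=\{xy\mid y\in C_G(x)\text{ is $\ell$-regular}\}$. There are a bijection $f\colon\Irr^Y(G)\to\Irr^Y(H)$ and signs $\epsilon_\chi$ such that, for all $\chi\in\Irr^Y(G)$:
\begin{itemize}
\item $f(\chi)(1)_\ell=\chi(1)_\ell$;
\item $f(\chi)(g)=\epsilon_\chi\chi(g)$ for all $g\in Y$;
\item the $\ell$-block of $f(\chi)$ induces to the $\ell$-block of $\chi$.
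\end{itemize}
\end{thmA}

The case $\ell\mid q$ of Theorem~\ref{B} is a short deduction from \cite{Mal1,GLL}, included for completeness. We do not treat $\SL_n(q)$ in its defining characteristic. For $\ell\nmid q$, both theorems follow from Theorem~\ref{structure}, which describes all the subnormalizers, and Theorem~\ref{main}, which provides the bijections.

The method comes from the work of Bessenrodt, Giannelli and Olsson on odd degree characters of $\fS_n$ \cite{BGO}. They encode a partition by its \emph{$k$-data}. Removing a $2^k$-hook deletes one box from the last row of these data and leaves the other rows alone, and the parity of the degree can be read from the same data. We use this separation for the labels of the characters of $\GL_n(q)$, at a level dictated by $x$. The part of the data that is left alone becomes a character of a smaller linear group, and the last row becomes a character of a wreath product.

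Several ingredients have a longer history. Cores and quotients were applied to $\GL_n(q)$ in \cite{FS,MO}. Signed bijections with wreath products are familiar from the theory of perfect isometries \cite{Rou,BMM,Evs,BG}. Core towers were first used for the subnormalizer conjecture by Mart\'inez Madrid \cite{MM}.

\section{Notation and background}

We write $\nu$ for the $\ell$-adic valuation. The \emph{defect} of $\chi\in\Irr(H)$ is $\df(\chi)=\nu(|H|/\chi(1))$. We begin with some general properties of subnormalizers.

\begin{lem}\label{sub}
Let $x$ be an $\ell$-element of a finite group $G$.
\begin{itemize}
\item[(i)] $\Sub_G(x)$ is generated by the normalizers of the Sylow $\ell$-subgroups containing $x$. It contains $N_G(R)$ for every $\ell$-subgroup $R\ni x$.
\item[(ii)] If $x\in M\le G$ then $\Sub_M(x)\le\Sub_G(x)$, with equality if $\Sub_G(x)\le M$. Taking subnormalizers commutes with direct products and with quotients by central subgroups.
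\item[(iii)] If $x\in M\le G$ and $\ell\nmid|G:M|$, then $\Sub_G(x)\le M$ if and only if $x$ has only one fixed point on $G/M$.
\item[(iv)] If $x\in N\trianglelefteq G$ and $G=C_G(x)N$, then $\Sub_G(x)\cap N=\Sub_N(x)$.
\item[(v)] Let $x_1,\dots,x_t$ lie in one Sylow $\ell$-subgroup $P$ of $G$, and let $L$ be generated by the groups $\Sub_G(x_i)$. The subnormalizer of $(x_1,\dots,x_t)$ in $G\wr\fS_t$ is $L\wr\fS_t$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (i) and (ii) are in \cite[Section~2]{Mal1} or follow from the definition, and (iii) is a variant of results proved there.

(iii) Suppose that $x$ has only one fixed point. Every Sylow $\ell$-subgroup $P\ni x$ has a fixed point, hence exactly this one, and so $N_G(P)\le M$. Conversely, let $\Sub_G(x)\le M$ and $x\in M^g$. Choose a Sylow $\ell$-subgroup $P\ni x$ of $M^g$. Both $P$ and $P^{g^{-1}}$ lie in $M$, so $g^{-1}m\in N_G(P)\le M$ for some $m\in M$. Thus $g\in M$.

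(iv) The group $S=\Sub_N(x)$ is normalized by $C=C_G(x)$. Let $P\ni x$ be a Sylow $\ell$-subgroup of $G$, put $Q=P\cap N$, and write $g\in N_G(P)$ as $g=cy$ with $c\in C$ and $y\in N$. Since $Q$ and $Q^c$ contain $x$, we have $Q^c=Q^s$ for some $s\in S$. Then $sy\in N_N(Q)\le S$. Hence $\Sub_G(x)\le CS$, and $CS\cap N=S$.

(v) The subnormalizer contains $N_G(P)\wr\fS_t$ and $\prod_i\Sub_G(x_i)$, and these generate $L\wr\fS_t$. A Sylow $\ell$-subgroup containing $(x_1,\dots,x_t)$ meets $G^t$ in a product $\prod_iP_i$ with $x_i\in P_i$. This product is conjugate to $P^t$ under $L^t$, so its normalizer lies in $L\wr\fS_t$.
\end{proof}

\emph{Until Section~\ref{last} we assume that $\ell\nmid q$.} Let $d$ be the order of $q$ modulo $\ell$ if $\ell$ is odd, and modulo $4$ if $\ell=2$. Put $v(m)=\nu(q^m-1)$. Then $v(m)=v(d)+\nu(m/d)$ if $d\mid m$, and $v(m)=v(1)$ otherwise. So the degree over $\F_q$ of a root of unity of $\ell$-power order belongs to
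\[
\cD=\{1,d,d\ell,d\ell^2,\dots\}.
\]
For $e=d\ell^k$ we have
\begin{equation}\label{val}
v(em)=v(e)+\nu(m),\qquad v(m)=v(m')\ \text{ if }m\equiv\pm m'\not\equiv0\pmod e.
\end{equation}
It follows that $\GL_e(q)\wr\fS_t$ has $\ell'$-index in $\GL_{et}(q)$. Likewise $\GL_r(q)\times\GL_{et}(q)$ has $\ell'$-index in $\GL_{r+et}(q)$ if $r<e$.

The group $A=\Irr(\F_q^\times)$ acts on the characters of any linear group over $\F_q$ by $\xi\chi=(\xi\circ\det)\chi$.

For a partition $\alpha$, let $\alpha'$ be its conjugate, $h(\alpha)$ the product of its hook lengths, and $\dim\alpha=|\alpha|!/h(\alpha)$. Let $H\le\GL_e(q)$. The irreducible characters $\Psi^\ba$ of $H\wr\fS_t$ are labelled by the families $\ba=(\alpha_\psi)_{\psi\in\Irr(H)}$ of partitions of total size $t$ \cite[Chapter~4]{JK}. For $(g_1,\dots,g_t)$ in the base group, their construction gives
\begin{gather}
\Psi^\ba(g_1,\dots,g_t)=\Big(\prod_\psi\dim\alpha_\psi\Big)\sum_{(\psi_1,\dots,\psi_t)}\psi_1(g_1)\cdots\psi_t(g_t),\label{wrval}\\
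\df(\Psi^\ba)=\sum_\psi\big(|\alpha_\psi|\df(\psi)+\nu(h(\alpha_\psi))\big).\label{wrdef}
\end{gather}
The sum in \eqref{wrval} is over the sequences in which each $\psi$ occurs $|\alpha_\psi|$ times. A transposition of two blocks has determinant $(-1)^e$. Therefore the label of $\xi\Psi^\ba$ has in position $\xi\psi$ the partition
\begin{equation}\label{twist}
\alpha_\psi\ \text{ if }\xi(-1)^e=1,\qquad \alpha_\psi'\ \text{ if }\xi(-1)^e=-1.
\end{equation}

We next recall Green's description of $\Irr(\GL_n(q))$, following \cite[Chapter~IV, \S\S4--6]{Mac}. The groups $\Irr(\F_{q^m}^\times)$ form a direct system under the norm maps. Let $\Theta$ be the set of orbits of $\theta\mapsto\theta^q$ on the limit. The orbits $\varphi$ with $|\varphi|$ dividing $m$ are the orbits on $\Irr(\F_{q^m}^\times)$, and for $\gamma\in\F_{q^m}^\times$ we put $\varphi(\gamma)=\sum_{\theta\in\varphi}\theta(\gamma)$.

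A \emph{label} of size $n$ is a partition-valued function $\lambda$ on $\Theta$ with $\sum_\varphi|\varphi|\,|\lambda(\varphi)|=n$. These labels parametrize the irreducible characters $\chi^\lambda$ of $\GL_n(q)$. The group $A$ and the field automorphisms act on labels through their actions on $\Theta$. The degree formula gives
\begin{equation}\label{deg}
\df(\chi^\lambda)=\sum_\varphi\sum_h v(h|\varphi|),
\end{equation}
where $h$ runs over the hook lengths of $\lambda(\varphi)$.

Take one copy of the ring of symmetric functions for each $\varphi$, with power sums $p_m(\varphi)$. The products of Schur functions $S_\lambda=\prod_\varphi s_{\lambda(\varphi)}(\varphi)$ form a basis of the tensor product of these rings. For $g\in\GL_n(q)$ put
\[
\Phi_g=\sum_\lambda\chi^\lambda(g)S_\lambda.
\]
We call $g$ \emph{irreducible} if its characteristic polynomial is, and we call two matrices \emph{coprime} if their characteristic polynomials are.

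\begin{lem}[{\cite[Chapter~IV]{Mac}}]\label{green}
\leavevmode
\begin{itemize}
\item[(i)] If $g$ and $g'$ are coprime then $\Phi_{(g,g')}=\Phi_g\Phi_{g'}$.
\item[(ii)] If all eigenvalues of $g$ have degree divisible by $e$ over $\F_q$, then $\Phi_g$ is a polynomial in those $p_m(\varphi)$ for which $e$ divides $m|\varphi|$.
\item[(iii)] If $g\in\GL_e(q)$ is irreducible with eigenvalue $\gamma$, then
\[
\Phi_g=(-1)^{e-1}\sum_{|\varphi|\text{ divides }e}\varphi(\gamma)\,p_{e/|\varphi|}(\varphi).
\]
\end{itemize}
\end{lem}

Indeed, $\Phi_g$ is $|C_{\GL_n(q)}(g)|$ times the image, under the characteristic map, of the indicator function of the class of $g^{-1}$. This image is a product of Hall--Littlewood functions, one for each irreducible factor $u$ of the characteristic polynomial. The $r$th power sum attached to $u$ is a linear combination of the $p_m(\varphi)$ with $m|\varphi|=r\deg u$. Part (iii) is the case $r=1$ of this change of variables.

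We can now introduce the analogue of the $k$-data of \cite{BGO}. For $m$-cores and $m$-quotients see \cite[Section~2.7]{JK}; we always use a number of beads divisible by $m$. The \emph{$m$-sign} $\sigma_m(\alpha)$ is $-1$ raised to the sum of the leg lengths of the $m$-hooks removed in passing from $\alpha$ to its core. Suppose that $\beta$ is obtained from $\alpha$ by adding an $mr$-hook of leg length $b$. This adds an $r$-hook, say of leg length $b'$, to one component of the quotient, and
\[
(-1)^b=\sigma_m(\alpha)\sigma_m(\beta)(-1)^{b'}.
\]
To see this, list the beads runner by runner. The move changes the sign of the permutation that sorts this list by $(-1)^{b+b'}$.

\begin{defi}
Let $e=d\ell^k$ and put $e_\varphi=e/\gcd(e,|\varphi|)$. The \emph{$e$-data} of a label $\lambda$ consist of its \emph{core} and its \emph{quotient}. The core is the label $\kappa$ for which $\kappa(\varphi)$ is the $e_\varphi$-core of $\lambda(\varphi)$. The quotient is the family $(\lambda_{\varphi,j})$, $0\le j<e_\varphi$, of the components of the $e_\varphi$-quotients of the $\lambda(\varphi)$. We put $\sigma(\lambda)=\prod_\varphi\sigma_{e_\varphi}(\lambda(\varphi))$ and $\widetilde S_\lambda=\sigma(\lambda)S_\lambda$.
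\end{defi}

A label is determined by its core and its quotient, and these may be prescribed independently. Note that $e$ divides $m|\varphi|$ if and only if $e_\varphi$ divides $m$. The Murnaghan--Nakayama rule now reads
\begin{equation}\label{MN}
p_{re_\varphi}(\varphi)\,\widetilde S_\lambda=\sum_\mu(-1)^{b'}\widetilde S_\mu .
\end{equation}
Here $\mu$ has the same core as $\lambda$, and its quotient arises by adding an $r$-hook of leg length $b'$ to one of the $\lambda_{\varphi,j}$. The next lemma takes the place of the oddness criterion of \cite{BGO}; compare also \cite{MO}.

\begin{lem}\label{defect}
Put $\delta_\varphi=\sum_{i=1}^{e_\varphi}v(i|\varphi|)$. If $\lambda$ has core $\kappa$, then
\[
\df(\chi^\lambda)=\df(\chi^\kappa)+\sum_{\varphi,j}\big(|\lambda_{\varphi,j}|\,\delta_\varphi+\nu(h(\lambda_{\varphi,j}))\big).
\]
\end{lem}

\begin{proof}
Fix $\varphi$ and put $m=e_\varphi$ and $u(h)=v(h|\varphi|)$. By \eqref{val} we have $u(mh)=u(m)+\nu(h)$, and for $m\nmid h$ the number $u(h)$ depends only on $\pm h$ modulo $m$. The hook lengths of $\lambda(\varphi)$ divisible by $m$ are $m$ times those of the quotient. So they contribute $\sum_j\big(|\lambda_{\varphi,j}|u(m)+\nu(h(\lambda_{\varphi,j}))\big)$ to \eqref{deg}. If $B$ is a $\beta$-set for $\lambda(\varphi)$, the other hook lengths contribute
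\[
\sum_{y\in B}\ \sum_{h\le y,\ m\nmid h}u(h)\ -\sum_{y>y'\text{ in }B,\ m\nmid y-y'}u(y-y').
\]
Adding an $m$-hook replaces some $y$ by $y+m$. This leaves the second sum unchanged and increases the first by $u(1)+\dots+u(m-1)$. The formula follows on building $\lambda(\varphi)$ from its core.
\end{proof}

A label of size $e$ is either a core or a \emph{hook label}. A hook label is supported on one orbit $\varphi$, its \emph{type}; here $|\varphi|$ divides $e$, and the value at $\varphi$ is a hook partition of $e/|\varphi|$. Let $\cH$ be the set of hook labels. The quotient of $\eta\in\cH$ consists of a single box. Its position identifies $\cH$, compatibly with the action of $A$, with the set of pairs $(\varphi,j)$ such that $|\varphi|$ divides $e$. We write $\lambda_\eta$ for the corresponding $\lambda_{\varphi,j}$. By Lemmas~\ref{green}(iii) and~\ref{defect}, if $g\in\GL_e(q)$ is irreducible with eigenvalue $\gamma$ and $\eta$ has type $\varphi$, then
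\begin{equation}\label{hook}
\chi^\eta(g)=(-1)^{e-1}\sigma(\eta)\varphi(\gamma),\qquad\df(\chi^\eta)=\delta_\varphi .
\end{equation}
The characters labelled by cores vanish at $g$.

\section{Subnormalizers of semisimple elements}

In this section we determine $\Sub_G(x)$ for $G=\GL(V)$, where $V=\F_q^n$. When $V$ is given as a direct sum, we let $\GL(U)$, for a partial sum $U$, act trivially on the remaining summands. If the summands are $x$-invariant, Lemma~\ref{sub}(ii) shows that $\Sub_{\GL(U)}(x|_U)\le\Sub_G(x)$. For a field $\K$ with $\F_q\subseteq\K\subseteq\End(U)$, we write $\GL_\K(U)$ for the group of $\K$-linear elements of $\GL(U)$, and $\Gamma_\K(U)$ for the group of $\K$-semilinear ones. We use two known results.
\begin{itemize}
\item[(K)] If $L\le\GL(U)$ contains a Singer cycle $T$, then $\GL_\K(U)\le L\le\Gamma_\K(U)$ for a subfield $\K$ of the field spanned by $T$ \cite{Kan}.
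\item[(M)] The monomial group is a maximal subgroup of $\GL_t(q)$ if $t\ge2$ and $q\ge7$ \cite{Bor}, and if $(t,q)=(3,5)$ \cite{Atlas}.
\end{itemize}

\begin{lem}\label{link}
Let $V=U_1\oplus\dots\oplus U_t$ with $t\ge2$ and $\dim U_i=e$. Let $L\wr\fS_t\le S\le\GL(V)$, where $L\le\GL_e(q)$ contains the normalizer of a Singer cycle. Then $S=\GL(V)$ in each of the following cases.
\begin{itemize}
\item[(i)] $1+u\in S$ for some $0\ne u\in\Hom(U_j,U_i)$ with $i\ne j$.
\item[(ii)] $L=\GL_e(q)$, $q^{e-1}>2$ and $S\ne L\wr\fS_t$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The $u\in\Hom(U_j,U_i)$ with $1+u\in S$ form an additive group, which is stable under multiplication by $L$ on both sides. The normalizer of a Singer cycle spans the full matrix ring additively. Hence every $u$ occurs, and by conjugation this holds for all $i\ne j$. These elements generate $\SL(V)$, and $\det L=\F_q^\times$.

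(ii) For a vector $w$ and a linear form $a$ with $a(w)=0$, write $\tau(w,a)$ for the map $y\mapsto y+a(y)w$. Let $g\in S\setminus(L\wr\fS_t)$. Then $g$ sends some vector of some summand to a vector $w$ with at least two nonzero components. Conjugating a transvection of that summand by $g$, we find $\tau(w,a)\in S$ with $a\ne0$.

Choose $j$ with $a|_{U_j}\ne0$, and $i\ne j$ such that $w$ has a nonzero component in $U_i$. As $q^{e-1}>2$, some $y\in\GL(U_i)$ fixes $a$ and moves $w$. Then $S$ contains $\tau(yw,a)\tau(w,a)^{-1}=\tau(w',a)$, where $0\ne w'\in U_i$. Now conjugate by an element of $\GL(U_j)$ that moves $a$, and divide again. We obtain $\tau(w',a')\in S$, where $a'\ne0$ vanishes on all summands except $U_j$. So (i) applies.
\end{proof}

\begin{lem}\label{base}
Let $x_1,\dots,x_t$ lie in a Sylow $\ell$-subgroup $P$ of $\GL(U)$, where $\dim U=e$ and $x_1$ is irreducible. Let $L$ be generated by the groups $\Sub_{\GL(U)}(x_i)$. Then $L$ contains the normalizer of a Singer cycle, and $L=\GL(U)$ except possibly in the following cases.
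\begin{itemize}
\item[(a)] $\ell$ is odd, $d>1$, and all $x_i$ are irreducible.
\item[(b)] $\ell=2$, $e=d=2$, and for each $i$ either $x_i$ has order at least $8$, or $q=3$ and $x_i$ is a noncentral involution.
\end{itemize}
In these cases $L=\Gamma_\K(U)$ with $|\K|=q^d$, and the irreducible $x_i$ are $\K$-linear.
\end{lem}

\begin{proof}
We may assume $e>1$, so that $e=d\ell^k$. The centralizer $T$ of $x_1$ is a Singer cycle, and $N(T)$ normalizes $\langle x_1\rangle$, so $N(T)\le L$. By (K) we get $L=\Gamma_{\K_0}(U)$ for a subfield $\K_0\subseteq\F_q[x_1]$, of degree $s$ say. Suppose that $g\in L$ has fixed space $W$ and acts nontrivially on some $c\in\K_0$. Then $W\cap cW=0$. Hence:
\begin{equation}\label{fix}
\text{if $g\in L$ has a fixed space of dimension $m>e/2$, then $s\mid m$.}
\end{equation}

Let $\ell$ be odd. Since $P$ contains an element whose fixed space has codimension $d$, \eqref{fix} gives $s\mid d$ when $k\ge1$. This is also clear for $k=0$. Suppose that $s>1$ and that some $x_i$ is reducible. Then $x_i\ne1$, since otherwise $L=\GL(U)$ and we are done. So $x_i$ has a nontrivial irreducible summand, of dimension $e'$ with $d\mid e'\le e/\ell$. The Frobenius map of this summand, extended by the identity, lies in $L$. Its fixed space has dimension $e-e'+1$, which contradicts \eqref{fix}. Thus $L=\GL(U)$ or (a) holds.

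Assume (a). If $P'\ni x_i$ is a Sylow $\ell$-subgroup, then $Z(P')$ lies in the cyclic group $C(x_i)$. So $Z(P')$ and $Z(P)$ have the same subgroup of order $\ell$. It spans a field $\K\subseteq\F_q[x_i]$ of degree $d$, and this field is normalized by $N(P')$. Hence $L\le\Gamma_\K(U)\le\Gamma_{\K_0}(U)=L$, as required.

Let $\ell=2$ and $s>1$. Applying \eqref{fix} to a reflection gives $e=s=2$, so $L=N(T)$. As $L$ has odd index $q(q-1)/2$, we have $d=2$. No $x_i$ is scalar. No $x_i$ has order $4$, for it would lie in the normal quaternion subgroup of a copy of $\SL_2(3)$, whereas $L$ is metacyclic. If $x_i$ is a noncentral involution, then $|C(x_i)|=(q-1)^2$ divides $2(q^2-1)$, so $q=3$. Thus (b) holds.

Conversely, assume (b). The Sylow $2$-subgroups are semidihedral. An element $x_i$ of order at least $8$ therefore generates a characteristic subgroup of each Sylow subgroup containing it. So $x_i\in T$ and its subnormalizer is $N(T)$. A noncentral involution of $\GL_2(3)$ maps to a transposition in $\mathrm{PGL}_2(3)\cong\fS_4$. It is therefore picky, and its subnormalizer is $P=N(T)$.
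\end{proof}

Let $x\in\GL(V)$ be an $\ell$-element. Fix a decomposition of $V$ into irreducible $\langle x\rangle$-submodules, which we call the \emph{constituents}. Their dimensions lie in $\cD$. Let $e$ be the largest of these dimensions. For $b\in\cD$, let $V_{<b}$ be the sum of the constituents of dimension less than $b$, and put $r(b)=\dim V_{<b}$.

\begin{defi}
We say that $x$ \emph{splits} at $b\in\cD$ if $b\le e$ and $0<r(b)<b$. We call $x$ \emph{rigid} if $d\mid e$ and $V=U_1\oplus\dots\oplus U_t$, for $x$-invariant subspaces of dimension $e$ such that
\begin{itemize}
\item[(i)] the restrictions $x_i=x|_{U_i}$ are pairwise coprime, and $x_1,\dots,x_{t-1}$ are irreducible;
\item[(ii)] $x$ permutes the summands of no other decomposition of $V$ into subspaces of dimension $e$.
\end{itemize}
\end{defi}

For rigid $x$ the element $x_1$ is irreducible, also when $t=1$. We always identify the $U_i$ in such a way that the $x_i$ lie in one Sylow $\ell$-subgroup of $\GL_e(q)$.

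\begin{thm}\label{structure}
Let $x$ be an $\ell$-element of $G=\GL(V)$ and put $S=\Sub_G(x)$.
\begin{itemize}
\item[(1)] Suppose that $x$ splits at $b$. Let $V'=V_{<b}$, let $V''$ be its $x$-invariant complement, and write $x=(x',x'')$. Then $S=\Sub_{\GL(V')}(x')\times\Sub_{\GL(V'')}(x'')$.
\item[(2)] If $x$ is rigid then $S=L\wr\fS_t$, with $L$ as in Lemma~\ref{base}.
\item[(3)] Otherwise $S=G$, with the following exceptions up to conjugacy:
\begin{itemize}
\item[(E1)] $G=\GL_3(4)$, $\ell=3$, $x=\diag(1,\omega,\omega^2)$ with $\omega$ of order $3$, and $S\cong3^{1+2}.\SL_2(3)$;
\item[(E2)] $G=\GL_2(5)$, $\ell=2$, $x=\diag(\zeta,-\zeta)$, and $S/Z(G)\cong\fS_4$;
\item[(E3)] $G=\GL_2(3)$, $\ell=2$, $x=\diag(1,-1)$, and $S$ is a Sylow $2$-subgroup.
\end{itemize}
\end{itemize}
\end{thm}

\begin{proof}
In (1), the subgroup $\GL(V')\times\GL(V'')$ has $\ell'$-index. The space $V'$ is the only $x$-invariant subspace of its dimension, and $V''$ is its only invariant complement. So Lemma~\ref{sub}(ii),(iii) applies. Part (2) follows in the same way for the subgroup $\GL_e(q)\wr\fS_t$, using Lemma~\ref{sub}(v).

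Now suppose that $x$ does not split and is not rigid. Each member of $\cD$ divides the next. Choosing constituents in decreasing order of dimension therefore gives the following fact.
\begin{itemize}
\item[($*$)] Let $b\in\cD$. A set of constituents of dimension at most $b$ and of total dimension at least $b$ has a subset of total dimension exactly $b$.
\end{itemize}
So we can group the constituents to get $V=U_0\oplus U_1\oplus\dots\oplus U_t$, where $\dim U_0<e$, $\dim U_i=e$ for $i\ge1$, and the irreducible $U_i$ come first. By Lemma~\ref{sub}(v), $S$ contains a group $L\wr\fS_t$ acting trivially on $U_0$, with $L$ as in Lemma~\ref{base}. Since $x$ does not split, $r(e)=0$ or $r(e)\ge e$.

\smallskip
\emph{Case 1: $r(e)>e$.} Call a constituent \emph{small} if its dimension is less than $e$. Call a set of small constituents of total dimension $e$ an \emph{edge}. We claim that $\GL(U)\le S$ whenever $U$ is the sum of an edge. This follows from Lemmas~\ref{sub}(v) and~\ref{base}, applied to $U_1\oplus U$, unless $q=3$ and $e=\ell=2$. In that case there are at least three small constituents, all of them lines, and $S$ contains the corresponding permutation matrices. Since $x$ is scalar on the sum of two of these lines, the claim holds here too.

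Next, the edges connect all the small constituents. Let $\mathcal C$ be a connected component containing an edge, and suppose that some small constituent is not in $\mathcal C$. Let $C\in\mathcal C$ have minimal dimension $b$, and choose an edge $\mathcal E\ni C$.

Suppose first that a small constituent $C'\notin\mathcal C$ has dimension $b'\ge b$. The members of $\mathcal E$ of dimension at most $b'$ have total dimension a positive multiple of $b'$. By ($*$) we may exchange some of them for $C'$. If there is no such $C'$, the small constituents outside $\mathcal C$ are those of dimension less than $b$. Then $r(b)>0$, so $r(b)\ge b$, and by ($*$) we may exchange $C$ for some of them. In both cases the new edge still meets $\mathcal E$, because $b,b'<e$. This is a contradiction.

Taking commutators of elementary matrices, we conclude that $\GL(V_{<e})\le S$. Now conjugate by $\fS_t$. If $U_0\ne0$ we get $\GL(U_0\oplus U_i)\le S$ for all $i$. If $U_0=0$ we get $\GL(U_i\oplus U_j)\le S$ for all $i\ne j$. In either case $S=G$.

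\smallskip
\emph{Case 2: $r(e)\in\{0,e\}$.} Now $U_0=0$, and all $U_i$ are irreducible except possibly $U_t=V_{<e}$. If two of them are isomorphic, then $C_G(x)$ contains an element as in Lemma~\ref{link}(i), and $S=G$. So we may assume that the $x_i=x|_{U_i}$ are pairwise coprime.

Suppose that $e=1<d$. Then either $n=1$, or $\ell=2$ and $x=\diag(1,-1)$. In the latter case $S$ properly contains the monomial group, which has even index. So $S=G$ by (M) if $q\ge7$. If $q=3$ we obtain (E3), as in the proof of Lemma~\ref{base}.

From now on $d\mid e$. The $U_i$ are the only $x$-invariant subspaces of dimension $e$. Since $x$ is not rigid, it cyclically permutes $\ell^j>1$ independent subspaces of dimension $e$. Their sum $U$ is $x$-invariant of dimension $\ell^je$, so it is the sum of $\ell^j$ of the $U_i$. The characteristic polynomial of $x|_U$ is a polynomial in $X^{\ell^j}$. By Lemma~\ref{sub}(iii), $S$ is not contained in $\GL_e(q)\wr\fS_t$. We also have $(q,e)\ne(2,2)$, since otherwise $t\le2<3=\ell$. There are three possibilities for $L$.

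\emph{Case 2.1: $L=\GL_e(q)$.} If $e\ge2$ then $S=G$ by Lemma~\ref{link}(ii). If $e=1$ and $q\ge7$ then $S=G$ by (M). Otherwise $e=d=1$ and $(q,\ell)$ is $(4,3)$ or $(5,2)$. For $q=4$ the eigenvalues are distinct and $t\ge3$, which gives (E1). For $q=5$ the eigenvalues include a pair $\pm\zeta$, and $n=2$ gives (E2). If $n\ge3$, apply (M) to the sum of three eigenspaces including those of $\pm\zeta$. Then Lemma~\ref{link}(i) yields $S=G$.

\emph{Case 2.2: Lemma~\ref{base}(a) holds.} Let $W$ be one of the subspaces permuted by $x$. The $\ell$-element $x^{\ell^j}|_W$ is linear over a field $\K$ of order $q^d$, because $\GL_{e/d}(q^d)$ has $\ell'$-index in $\GL_e(q)$. Transporting this structure by the powers of $x$ makes $U$ a $\K$-space, on which $x$ is linear and permutes $\K$-subspaces cyclically. The $U_i\subseteq U$ are isotypic components, so they are $\K$-subspaces. Over $\K$ the parameter $d$ equals $1$, and Case~2.1 applies to $x|_U\in\GL_\K(U)$. No exception occurs, since $(q,e)\ne(2,2)$. Thus $\GL_\K(U)\le S$, and $S=G$ by Lemma~\ref{link}(i).

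\emph{Case 2.3: Lemma~\ref{base}(b) holds.} Some $U_i\subseteq U$ is irreducible, with an eigenvalue $\zeta$ of order at least $8$. Then $-\zeta$ is an eigenvalue of $x|_U$ which is not conjugate to $\zeta$ over $\F_q$. So it belongs to another summand $U_{i'}$. On $U_i\oplus U_{i'}$ the element $x$ is $\diag(\zeta,-\zeta)$ over $\F_{q^2}$. As $q^2\ge9$, Case~2.1 gives $\GL_2(q^2)\le S$, and again $S=G$.

\smallskip
It remains to identify $S$ in (E1) and (E2). In (E2), $x$ maps to a double transposition in $\mathrm{PGL}_2(5)\cong\fS_5$, whose subnormalizer is $\fS_4$.

In (E1), let $E=\{g\in\SL_3(4)\mid x^g\in xZ(G)\}$. This is an extraspecial group of order $27$, generated by $x$ and a cyclic permutation matrix. It is a Sylow $3$-subgroup of $\SL_3(4)$. As the Sylow $3$-subgroups of $\PSL_3(4)$ are abelian, $E$ is the only one containing $x$. Lemma~\ref{sub}(i) gives $S=N_G(E)$. Since $C_G(E)=Z(G)\le E$, the quotient $S/E$ embeds in $\SL_2(3)$. The matrices $\diag(1,1,\omega)$ and $(\omega^{ij})$ show that it is the whole of $\SL_2(3)$.
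\end{proof}

\begin{rem}
Semisimple matrices with the same characteristic polynomial are conjugate. So the proof shows that, given (i), condition (ii) in the definition of rigidity has an explicit form: for no $j\ge1$ is the product of the characteristic polynomials of $\ell^j$ of the $x_i$ a polynomial in $X^{\ell^j}$.
\end{rem}

\begin{exa}
Let $q=2$ and $\ell=3$, so that $\cD=\{1,2,6,18,\dots\}$, and put $u=X^6+X^3+1$. If $x$ has characteristic polynomial $u$, then $S=\GL_3(4).2$. For $u\cdot(X^3-1)$ the element splits twice, and $S\cong\GL_3(4).2\times\GL_2(2)$. For $u\cdot(X-1)^6$ it is rigid, and $S=\GL_6(2)\wr\fS_2$. For $u^2$ we get $S=\GL_{12}(2)$. The Sylow $3$-subgroups are non-abelian in all four cases.
\end{exa}

\section{Matching the character values}

We now follow the reductions of Theorem~\ref{structure} on the level of characters.

\begin{defi}
Let $M\le H\le\GL(V)$ and $X\subseteq M$. An \emph{$X$-matching} from $H$ to $M$ is an $A$-equivariant bijection $f\colon\Irr^X(H)\to\Irr^X(M)$ which preserves defects and satisfies $f(\chi)|_X=\epsilon_\chi\chi|_X$ for certain signs $\epsilon_\chi$.
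\end{defi}

It is enough to construct a bijection with these properties between $A$-stable sets containing $\Irr^X(H)$ and $\Irr^X(M)$. In particular an $X$-matching restricts to an $X'$-matching for every $X'\subseteq X$. Matchings can be composed, and they pass to direct products.

For an $\ell$-element $x\in G=\GL(V)$ we put
\[
X(x)=\{xyz\mid y\in C_G(x)\text{ is $\ell$-regular},\ z\in Z(G)\}.
\]
The main result of this section is the following.

\begin{thm}\label{main}
For every $\ell$-element $x$ of $G=\GL(V)$ there is an $X(x)$-matching from $G$ to $\Sub_G(x)$.
\end{thm}

We prove it through a sequence of lemmas, one for each kind of subgroup that occurs. In the first three, $e=d\ell^k$, and cores and quotients refer to the $e$-data.

\begin{lem}\label{levi}
Let $0<r<e$ and $M=\GL_r(q)\times\GL_{et}(q)$. Let $X$ consist of the $(g',g'')\in M$ such that all eigenvalues of $g''$ have degree divisible by $e$. There is an $X$-matching from $\GL_{r+et}(q)$ to $M$.
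\end{lem}

\begin{proof}
Let $R$ be the algebra generated by the $p_{me_\varphi}(\varphi)$. For a core $\kappa$, let $R_\kappa$ be the span of the $S_\lambda$ with core $\kappa$. Write $\lambda^\circ$ for the label with empty core and the same quotient as $\lambda$. By \eqref{MN}, $R_\kappa$ is an $R$-module, and $\widetilde S_{\lambda^\circ}\mapsto\widetilde S_\lambda$ is an isomorphism of $R$-modules $R_\emptyset\to R_\kappa$. It sends $1$ to $S_\kappa$.

Let $g=(g',g'')\in X$. Every label of size $r$ is a core, and $g'$ and $g''$ are coprime. By Lemma~\ref{green}, $\Phi_{g''}\in R\subseteq R_\emptyset$ and $\Phi_g=\sum_\kappa\chi^\kappa(g')S_\kappa\Phi_{g''}$. So $\chi^\mu(g'')=0$ unless $\mu$ has empty core, and $\chi^\lambda(g)=0$ unless the core $\kappa$ of $\lambda$ has size $r$. In that case
\[
\chi^\lambda(g)=\sigma(\lambda)\sigma(\lambda^\circ)\,\chi^\kappa(g')\,\chi^{\lambda^\circ}(g'').
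\]
The map $\chi^\lambda\mapsto\chi^\kappa\times\chi^{\lambda^\circ}$ is $A$-equivariant, and it preserves defects by Lemma~\ref{defect}.
\end{proof}

\begin{lem}\label{wreath}
Let $M=\GL_e(q)\wr\fS_t$. Let $X$ consist of the elements $(g_1,\dots,g_t)$ of the base group such that the $g_i$ are pairwise coprime and $g_1,\dots,g_{t-1}$ are irreducible. There is an $X$-matching from $\GL_{et}(q)$ to $M$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the set of labels $\lambda$ of size $et$ whose core has size $0$ or $e$, and for which $\lambda_{\varphi,j}$ is empty unless $|\varphi|$ divides $e$. For $\lambda\in\Lambda$ we have defined $\lambda_\rho$ when $\rho\in\cH$. If $\rho$ is a core of size $e$, put $\lambda_\rho=(1)$ when $\rho$ is the core of $\lambda$, and $\lambda_\rho=\emptyset$ otherwise. Then $\lambda\mapsto(\lambda_\rho)$ is a bijection from $\Lambda$ onto the set of families of total size $t$ which have at most one box at the cores. By \eqref{wrval} and \eqref{hook}, the characters of $M$ given by all other families vanish on $X$.

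Let $g\in X$, so that $\Phi_g=\Phi_{g_1}\cdots\Phi_{g_t}$. For $i<t$ and any label $\mu$, Lemma~\ref{green}(iii) together with \eqref{MN} and \eqref{hook} gives
\[
\Phi_{g_i}\widetilde S_\mu=\sum_{\eta\in\cH}\sigma(\eta)\chi^\eta(g_i)\sum_{\mu^+}\widetilde S_{\mu^+},
\]
where $\mu^+$ arises from $\mu$ by adding a box to $\mu_\eta$. Apply this $t-1$ times, starting from $\Phi_{g_t}=\sum_\rho\sigma(\rho)\chi^\rho(g_t)\widetilde S_\rho$. Only labels $\lambda\in\Lambda$ occur, and the boxes of $\lambda_\rho$ can be added in $\dim\lambda_\rho$ orders. Hence
\begin{equation}\label{paths}
\sigma(\lambda)\chi^\lambda(g)=\Big(\prod_\rho\sigma(\rho)^{|\lambda_\rho|}\dim\lambda_\rho\Big)\sum_{(\rho_1,\dots,\rho_t)}\chi^{\rho_1}(g_1)\cdots\chi^{\rho_t}(g_t),
\end{equation}
where each $\rho$ occurs $|\lambda_\rho|$ times in the sequence. The sequences with a core in a position $i<t$ contribute zero, so we have included them.

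Define $f(\chi^\lambda)=\Psi^\ba$, where for $\psi=\chi^\rho$ we take $\alpha_\psi=\lambda_\rho$ if $\psi(-I)=\psi(I)$, and $\alpha_\psi=\lambda_\rho'$ otherwise. Conjugating a partition changes neither its dimension nor its hook product. So \eqref{paths} and \eqref{wrval} show that the values on $X$ agree up to a sign depending only on $\lambda$. The defects agree by Lemma~\ref{defect}, \eqref{hook} and \eqref{wrdef}. Finally $(\xi\psi)(-I)=\xi(-1)^e\psi(-I)$, so $f$ is $A$-equivariant by \eqref{twist}.
\end{proof}

\begin{lem}\label{field}
Suppose that $\ell$ is odd, or that $e=d=2$. Let $\dim U=e$ and $|\K|=q^d$. Let $X$ be the set of elements of $\GL_\K(U)$ that are irreducible over $\F_q$. There is an $X$-matching from $\GL(U)$ to $\Gamma_\K(U)$.
\end{lem}

\begin{proof}
Put $m=e/d$, an odd number. Write $\Gamma=\Gamma_\K(U)=\Gamma_0\rtimes\langle F\rangle$, where $\Gamma_0=\GL_m(q^d)$ and $F$ raises coordinates to the $q$th power. Embed $\K$ in $\F_{q^e}$. For $g\in X$ let $\gamma\in\F_{q^e}$ be an eigenvalue of $g$ as a $\K$-linear map.

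Fix an orbit $\varphi$ on $\Irr(\F_{q^e}^\times)$. By \eqref{hook}, the group $\GL(U)$ has $e/|\varphi|$ hook characters of type $\varphi$. Each is given on $X$ by $\pm\varphi(\gamma)$ and has defect $\delta_\varphi$.

The set $\varphi$ is the union of $d'=\gcd(d,|\varphi|)$ orbits $\varphi_0$ of $\theta\mapsto\theta^{q^d}$, which $F$ permutes transitively. The group $\Gamma_0$ has $m/|\varphi_0|$ hook characters $\chi_0$ of type $\varphi_0$. Each has inertia group $J=\Gamma_0\langle F^{d'}\rangle$ and lies under $d/d'$ irreducible characters of $\Gamma$. These restrict to the sum of the $d'$ conjugates of $\chi_0$. Thus we obtain $(m/|\varphi_0|)(d/d')=e/|\varphi|$ characters of $\Gamma$, which we also call of type $\varphi$. By \eqref{hook} for $\Gamma_0$, each is given on $X$ by $\pm\varphi(\gamma)$, and has defect
\[
\nu(d/d')+\sum_{i=1}^{m/|\varphi_0|}v(id|\varphi_0|).
\]
This equals $\delta_\varphi$. For odd $\ell$ the reason is that $v$ vanishes off the multiples of $d$, and $d|\varphi_0|$ is the least common multiple of $d$ and $|\varphi|$. For $e=d=\ell=2$, both numbers are $v(2)$ if $|\varphi|=2$, and $1+v(2)$ if $|\varphi|=1$. All remaining characters of both groups vanish on $X$.

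In both groups, $\xi\in A$ sends the characters of type $\varphi$ to those of type $\xi\varphi$. So an equivariant bijection preserving types exists, provided that every $\xi$ with $\xi\varphi=\varphi$ fixes each character of type $\varphi$. This is clear for $\GL(U)$.

For $\Gamma$, let $\tilde\chi$ extend $\chi_0$ to $J$. We have $\xi\chi_0=\chi_0^{F^i}$ for some $i$, so $\xi\tilde\chi=\beta\tilde\chi^{F^i}$ with $\beta\in\Irr(J/\Gamma_0)$. By Shintani's theorem \cite{Shi}, $\tilde\chi(F^{d'})$ is a nonzero multiple of the degree of an irreducible character of $\GL_m(q^{d'})$. Evaluating at $F^{d'}$ therefore gives $\beta(F^{d'})=\xi(\det F)^{d'}$. Now $\det F=\pm1$, and the order of $\xi$ divides $|\varphi|=d'|\varphi_0|$, since $\langle\xi\rangle$ acts freely on $\varphi$. As $|\varphi_0|$ is odd, $\beta=1$. Hence $\xi\tilde\chi$ and $\tilde\chi$ induce the same character of $\Gamma$.
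\end{proof}

\begin{lem}\label{lift}
An $X$-matching $f$ from $H$ to $M$ gives an $X^t$-matching from $H\wr\fS_t$ to $M\wr\fS_t$.
\end{lem}

\begin{proof}
By \eqref{wrval}, $\Psi^\ba$ vanishes on $X^t$ unless $\ba$ is supported on $\Irr^X(H)$, and similarly for $M$. For such $\ba$, move $\alpha_\psi$ to position $f(\psi)$. The values on $X^t$ are multiplied by $\prod_\psi\epsilon_\psi^{|\alpha_\psi|}$. Defects are preserved by \eqref{wrdef}, and the map is equivariant by \eqref{twist}.
\end{proof}

\begin{lem}\label{small}
In cases {\rm(E1)} and {\rm(E2)} there is an $X(x)$-matching from $G$ to $S$. Let $P$ be a Sylow $2$-subgroup of $\GL_2(3)$, and let $X$ consist of its elements of order $8$ and its noncentral involutions. For $\ell=2$ there is an $X$-matching from $\GL_2(3)$ to $P$.
\end{lem}

\begin{proof}
In (E1) and (E2), $C_G(x)$ is an $\ell$-group, so $X(x)=xZ(G)$.

In (E1), the elements of $xZ(G)$ are conjugate in $S$, and $|C_G(x)|=|C_S(x)|=27$. By Lemma~\ref{wreath} we may compute the values for $G$ in $C_3\wr\fS_3$, using \eqref{wrval}. The families with a single nonempty component give three regular $A$-orbits, with degrees and values at $x$ equal to $1$, $1$ and $2$. The family $((1),(1),(1))$ gives an $A$-invariant character of degree $6$ and value $-3$.

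On the other side, $S/Z(G)\cong3^2\rtimes\SL_2(3)$. The characters of $\SL_2(3)$ give two regular orbits, with degrees and values $1$ and $2$, and an invariant character with degree and value $3$. The three characters over the nontrivial characters of $3^2$ have degree $8$ and value $-1$. They form a regular orbit, because the determinant is nontrivial on the inertia group. On each side the squares of the values add up to $27$, so all other characters vanish at $x$. The two lists match.

In (E2), $x$ is conjugate to $-x$ in $S$, so only characters with $-I$ in the kernel matter. Let $\xi$ generate $A$. These characters are the $\psi$ and $\xi\psi$, where $\psi$ is a character of $G/Z(G)\cong\fS_5$, respectively of $S/Z(G)\cong\fS_4$. The element $\xi^2$ acts as the sign character. At a double transposition, the nonvanishing characters of $\fS_5$ have degrees $1,1,5,5,6$ and values $1,1,1,1,-2$. Those of $\fS_4$ have degrees $1,1,3,3,2$ and values $1,1,-1,-1,2$. Match them in this order and extend $\xi$-equivariantly.

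Finally, $\Irr^X(\GL_2(3))$ consists of the four characters of odd degree and the two faithful characters of degree $2$. The former agree on $X$ with the four linear characters of $P$. The latter restrict to the two faithful irreducible characters of $P$. The remaining character of $P$ vanishes on $X$. This bijection is determined by the values on $X$, so it is equivariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on $n$ and go through the cases of Theorem~\ref{structure}. If $S=G$ there is nothing to prove, and Lemma~\ref{small} covers (E1), (E2) and (E3). Note that the $\ell$-part of any $g\in X(x)$ is a scalar multiple of $x$. So the $\ell$-parts of the eigenvalues of $g$ are those of $x$, multiplied by a common scalar.

Suppose that $x$ splits at $b$. Then $X(x)\subseteq X(x')\times X(x'')$. For $(g',g'')\in X(x)$, all eigenvalues of $g''$ have degree divisible by $b$. Lemma~\ref{levi}, with $b$ in place of $e$, gives a matching from $G$ to $\GL(V')\times\GL(V'')$. We compose it with the product of the matchings for $x'$ and $x''$.

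Suppose that $x$ is rigid. Every $g\in X(x)$ has the form $(g_1,\dots,g_t)$ with $g_i\in X(x_i)$. The $g_i$ are pairwise coprime, and $g_i$ is irreducible whenever $x_i$ is. Lemma~\ref{wreath} gives a matching from $G$ to $\GL_e(q)\wr\fS_t$. If $L=\GL_e(q)$ we are done. Otherwise $L=\Gamma_\K(U_1)$ as in Lemma~\ref{base}, and by Lemma~\ref{lift} it suffices to find a matching from $\GL_e(q)$ to $L$ for the union of the sets $X(x_i)$. If all $x_i$ are irreducible, then $X(x_i)\subseteq\F_q[x_i]$ consists of $\K$-linear elements, and Lemma~\ref{field} applies. If not, then $q=3$ and $e=\ell=2$, and the last part of Lemma~\ref{small} applies.
\end{proof}

\begin{exa}
Let $G=\GL_4(2)$ and $\ell=3$, and let $x$ have characteristic polynomial $(X^2+X+1)(X-1)^2$. Then $x$ is rigid with $e=t=2$, and $\Sub_G(x)=\GL_2(2)\wr\fS_2$. The unipotent character labelled by $(2,2)$ has degree $20$ and value $-1$ at $x$. Its $2$-quotient is $((1),(1))$. So it corresponds to the character induced from the product of the trivial and the Steinberg character of $\GL_2(2)$, which has degree $4$ and value $1$ at $x$. In both groups the nonzero values at $x$ are six times $\pm1$ and three times $\pm2$.
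\end{exa}

\section{Special linear groups, sections and blocks}\label{last}

We finish by deducing the two theorems of the introduction. Throughout, $G=\GL_n(q)$, $Z=Z(G)$, $H=\Sub_G(x)$ and $C=C_G(x)\le H$. Since $|G:H|$ is prime to $\ell$, characters of $G$ and of $H$ with the same defect have degrees with the same $\ell$-part.

\begin{proof}[Proof of Theorem~\ref{A}]
Let $x\in G_1$ be an $\ell$-element. As $x$ is semisimple, $\det C=\F_q^\times$. So $G=CG_1$ and $H=CH_1$, where $H_1=H\cap G_1$. By Lemma~\ref{sub}(iv), $H_1=\Sub_{G_1}(x)$. Let $A_1\le A$ be the character group of the cyclic group $G/G_1\cong H/H_1$.

By Clifford theory, the $A_1$-orbits on $\Irr(G)$ correspond to the $G$-orbits on $\Irr(G_1)$. If the stabilizer of $\chi$ in $A_1$ has order $m$, then $\chi|_{G_1}$ is the sum of $m$ distinct irreducible characters. They are conjugate under $C$, so each has degree $\chi(1)/m$ and value $\chi(x)/m$ at $x$. The same statements hold for $H$ and $H_1$.

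The matching $f$ of Theorem~\ref{main} restricts to an $A_1$-equivariant bijection from $\Irr^x(G)$ to $\Irr^x(H)$. So $\chi$ and $f(\chi)$ have the same number $m$ of constituents. For each $A_1$-orbit choose a bijection between the two sets of constituents. This gives a bijection $\Irr^x(G_1)\to\Irr^x(H_1)$ which preserves $\ell$-parts of degrees and, up to sign, values at $x$.

We have $f(\chi)(xz)=\epsilon_\chi\chi(xz)$ for all $z\in Z$, and $\chi(x)\ne0$. Hence $\chi$ and $f(\chi)$ lie over the same character of $Z$, and our bijection respects the property of being trivial on $Z_1$. Every $\ell$-element of $G_1/Z_1$ is the image of an $\ell$-element $x\in G_1$, and its subnormalizer is $H_1/Z_1$ by Lemma~\ref{sub}(ii). This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
If $\ell\nmid q$, the first two properties follow by restricting the matching of Theorem~\ref{main} to $Y$.

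Let $\ell\mid q$. If $x$ is not regular unipotent, then $H$ contains $\SL_n(q)$ by \cite[Section~3]{Mal1}. It also contains a Borel subgroup, so $H=G$. If $x$ is regular, then $H$ is the unique Borel subgroup containing $x$. In this case $Y=xZ$ and $|C|=(q-1)q^{n-1}$.

Every irreducible character of $G$ takes one of the values $0,\pm1$ at $x$ \cite{GLL}. The same is true for $H$. Indeed, the entries on and just above the diagonal define a surjection $H\to\F_q^\times\times\mathrm{AGL}_1(q)^{n-1}$. The image has $|C|$ irreducible characters, all with value $\pm1$ at $x$, so the other characters of $H$ vanish at $x$ by column orthogonality. In both groups the characters with value $\pm1$ have $\ell'$-degree, since $\chi(1)\equiv\chi(x)\pmod\ell$.

The elements $xz$, for $z\in Z$, are pairwise non-conjugate. Column orthogonality then shows that, in both groups, exactly $|C|/|Z|$ of these characters lie over each character of $Z$. Any bijection respecting central characters has the first two properties.

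For the third property, let $\ell$ be arbitrary. We have $C=C_H(x)$, and the second property says that the generalized decomposition numbers satisfy $d^x_{f(\chi),\phi}=\epsilon_\chi d^x_{\chi,\phi}$ for all irreducible Brauer characters $\phi$ of $C$. Since $\chi\in\Irr^Y(G)$, we may choose $\phi$ with $d^x_{\chi,\phi}\ne0$. Let $b$ be the block of $\phi$. By Brauer's second main theorem \cite[Chapter~5]{Nav}, $\chi$ lies in $b^G$ and $f(\chi)$ lies in $b^H$. Transitivity of block induction gives $(b^H)^G=b^G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGO} C.~Bessenrodt, E.~Giannelli, J.B.~Olsson, Restriction of odd degree characters of $\fS_n$, \emph{SIGMA} \textbf{13} (2017), 070.

\bibitem{Bor} Z.I.~Borevich, A description of the subgroups of the complete linear group that contain the group of diagonal matrices, \emph{Zap. Nauchn. Sem. LOMI} \textbf{64} (1976), 12--29.

\bibitem{BMM} M.~Brou\'e, G.~Malle, J.~Michel, Generic blocks of finite reductive groups, \emph{Ast\'erisque} \textbf{212} (1993), 7--92.

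\bibitem{BG} O.~Brunat, J.-B.~Gramain, Perfect isometries and Murnaghan--Nakayama rules, arXiv:1305.7449.

\bibitem{CS} M.~Cabanes, B.~Sp\"ath, The McKay conjecture on character degrees, arXiv:2410.20392.

\bibitem{Atlas} J.H.~Conway, R.T.~Curtis, S.P.~Norton, R.A.~Parker, R.A.~Wilson, \emph{Atlas of finite groups}, Clarendon Press, Oxford, 1985.

\bibitem{Evs} A.~Evseev, Character correspondences for symmetric groups and wreath products, arXiv:1208.2380.

\bibitem{FS} P.~Fong, B.~Srinivasan, The blocks of finite general linear and unitary groups, \emph{Invent. Math.} \textbf{69} (1982), 109--153.

\bibitem{GLL} J.A.~Green, G.I.~Lehrer, G.~Lusztig, On the degrees of certain group characters, \emph{Quart. J. Math. Oxford} \textbf{27} (1976), 1--4.

\bibitem{JK} G.~James, A.~Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, Reading, 1981.

\bibitem{Kan} W.M.~Kantor, Linear groups containing a Singer cycle, \emph{J. Algebra} \textbf{62} (1980), 232--234.

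\bibitem{Mac} I.G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Mal1} G.~Malle, Picky elements, subnormalisers, and character correspondences, arXiv:2503.10425.

\bibitem{Mal2} G.~Malle, Subnormalisers of semisimple elements in finite groups of Lie type, preprint, 2025.

\bibitem{MSF} G.~Malle, A.A.~Schaeffer Fry, The picky conjecture for groups of Lie type, preprint, 2025.

\bibitem{MM} J.~Mart\'inez Madrid, The picky and subnormalizer conjectures for symmetric groups, arXiv:2508.05180.

\bibitem{MO} G.O.~Michler, J.B.~Olsson, Character correspondences in finite general linear, unitary and symmetric groups, \emph{Math. Z.} \textbf{184} (1983), 203--233.

\bibitem{Mor} A.~Moret\'o, Alperin's main problem of block theory, arXiv:2605.11988.

\bibitem{MNR} A.~Moret\'o, G.~Navarro, N.~Rizo, Character values of $p$-solvable groups on picky elements, arXiv:2506.11670.

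\bibitem{Nav} G.~Navarro, \emph{Characters and blocks of finite groups}, Cambridge University Press, 1998.

\bibitem{Rou} R.~Rouquier, Isom\'etries parfaites dans les blocs \`a d\'efaut ab\'elien des groupes sym\'etriques et sporadiques, \emph{J. Algebra} \textbf{168} (1994), 648--694.

\bibitem{Shi} T.~Shintani, Two remarks on irreducible characters of finite general linear groups, \emph{J. Math. Soc. Japan} \textbf{28} (1976), 396--414.

\bibitem{Sou} G.A.L.~Souza, Subnormalizers and character correspondences in $p$-solvable groups, arXiv:2605.22669.

\end{thebibliography}

\end{document}
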